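\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rb}{\bar R}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}

\title[Short proofs for the RSTRE]{Short proofs of the local limits of random spanning trees in random environment}
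\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{disordered system, local limit, minimum spanning tree, uniform spanning tree}
\subjclass[2020]{Primary: 60K35; Secondary: 82B44, 05C05}

\begin{document}

\begin{abstract}
We give short proofs of Makowiec's theorems on the edge overlap and the local limit of the random spanning tree of the complete graph $K_n$ with conductances $\exp(-\beta\omega_e)$, where the $\omega_e$ are independent and uniform on $[0,1]$. The local limit is that of the uniform spanning tree if $\beta\ll n$, and that of the minimum spanning tree if $\beta\gg n$. The overlap is $(1+o(1))\beta$ if $1\ll\beta\ll n$, and $(1-o(1))n$ if $\beta\gg n$. These ranges contain the original ones. Both local limits follow from inequalities valid for all $n$ and $\beta$: in the transportation distance for the Hamming metric, the averaged law is within $4\beta$ of the uniform spanning tree and within $5n^2/\beta$ of the minimum spanning tree.
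\end{abstract}

\maketitle

\section{Introduction}

Give the edges of the complete graph $K_n=(V,E)$, $V=\{1,\dots,n\}$, independent labels $\omega_e$ that are uniform on $[0,1]$, and write $\P$ and $\E$ for their law and expectation. For $\beta\ge0$ put $w_e=\ee^{-\beta\omega_e}$. The \emph{random spanning tree in random environment} (RSTRE) is the spanning tree $\cT$ of $K_n$ whose law, given $\omega$, is
\begin{equation}\label{eq:law}
 \bP(\cT=T)=\frac1Z\prod_{e\in T}w_e=\frac{\ee^{-\beta L(T)}}{Z},
 \qquad L(T):=\sum_{e\in T}\omega_e .
\end{equation}
Here $Z$ is the normalizing constant and $L(T)$ is the \emph{total length} of $T$. We write $\bE$ for the expectation under $\bP$, and $\hP=\E\bP$ and $\hE=\E\bE$ for the averaged law and expectation. At $\beta=0$ the model is the \emph{uniform spanning tree} (UST), denoted by $\cU$. As $\beta\to\infty$ it concentrates on the \emph{minimum spanning tree} (MST), the minimizer $M$ of $L$.

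The model was introduced by Makowiec, Salvi and Sun \cite{MSS24} and by K\'usz \cite{K24}, who studied its diameter. Makowiec \cite{Mak24} proved that its local behavior changes from that of the UST to that of the MST at $\beta=n^{1+o(1)}$. The purpose of this paper is to give a short proof of this transition, which also places it at $\beta$ of order $n$.

\subsection{Main results}

The \emph{edge overlap} is the mean number of edges shared by two independent samples from $\bP$ in the same environment, that is,
\[
 \cO(\beta):=\sum_{e\in E}\bP(e\in\cT)^2 .
\]
In the theorems, $\beta=\beta(n)$ and $n\to\infty$.

\begin{theorem}\label{T:overlap}
The edge overlap of the RSTRE on $K_n$ satisfies the following.
\begin{enumerate}[label=\roman*)]
\item If $0<\beta\ll n$, then with high probability
\[
 \cO(\beta)=(1+o(1))\,\beta\,\frac{1-\ee^{-2\beta}}{(1-\ee^{-\beta})^2}.
\]
\item If $\beta\gg n$, then with high probability $\cO(\beta)=(1-o(1))\,n$.
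\end{enumerate}
\end{theorem}

Let $(\mathcal P,o)$ be the Poisson(1) branching process tree conditioned to survive forever, and let $(\mathcal M,o)$ be the local limit of the MST of $K_n$; see Section~\ref{SS:local}.

\begin{theorem}\label{T:local}
Under $\hP$, the rooted tree $(\cT,1)$ converges locally
\begin{enumerate}[label=\roman*)]
\item to $(\mathcal P,o)$ if $\beta\ll n$;
\item to $(\mathcal M,o)$ if $\beta\gg n$.
\end{enumerate}
\end{theorem}

These are the two main theorems of \cite{Mak24}, with weaker hypotheses. There, both parts i) assume $\beta\ll n/\log n$, Theorem~\ref{T:overlap}~ii) assumes $\beta\gg n(\log n)^2$, and Theorem~\ref{T:local}~ii) assumes $\beta\ge n(\log n)^{\lambda}$ with $\lambda\to\infty$.

The closest later work is that of K\'usz \cite{K25}, which also treats more general graphs and quenched convergence. By extending the method of Nachmias and Peres \cite{NP22} to weighted graphs, she proves Theorem~\ref{T:local}~i) and shows that $\E\cO(\beta)=o(n)$ for $\beta\ll n$. She also obtains both parts ii) for $\beta\gg n\log n$. As far as we know, the range $n\ll\beta=O(n\log n)$ is new, as is the formula for the overlap beyond $\beta\ll n/\log n$. We do not determine the limit when $\beta$ is of order $n$.

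The remaining theorem of \cite{Mak24} is a by-product of our estimates. It is not used in the proofs of Theorems~\ref{T:overlap} and~\ref{T:local}.

\begin{theorem}\label{T:length}
The following hold with high probability and in $\P$-expectation.
\begin{enumerate}[label=\roman*)]
\item If $0<\beta\ll n/\log n$, then $\bE[L(\cT)]=(1+o(1))\,n\big(\frac1\beta-\frac1{\ee^\beta-1}\big)$.
\item If $\beta\gg n$, then $\bE[L(\cT)]=(1+o(1))\,\zeta(3)$.
\end{enumerate}
\end{theorem}

Part ii) was proved for $\beta\gg n(\log n)^5$ in \cite{Mak24} and for $\beta\gg n\log n$ in \cite{K25}.

\subsection{Outline and proof ideas}

Our basic step is to integrate over a single label $\omega_e$ while the others are held fixed. As a function of $\omega_e$, the probability $\bP(e\in\cT)$ is a logistic curve, so these integrals are explicit. Section~\ref{S:prelim} records this, together with the fact that the number of vertices with a given neighborhood is a Lipschitz function of the edge set.

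Section~\ref{S:low} treats low disorder, $\beta\ll n$. For the local limit we show that $\frac{\mathrm d}{\mathrm d\beta}\hE f(\cT)$ has absolute value at most $4$ for every $1$-Lipschitz function $f$. No neighborhood probability has to be computed. For the overlap we compare the electric current with an explicit test function. Section~\ref{S:high} treats high disorder, $\beta\gg n$. There the entropy of $\cT$ is $O(n^2/\beta)$ on average, and this forces $\cT$ to be close to $M$.

The proofs of Theorems~\ref{T:overlap} and~\ref{T:local} thus dispense with the resistance estimates and component sizes for Erd\H{o}s--R\'enyi graphs, the exponential concentration bounds, and the transfer-impedance determinants and tree moments of \cite{BP93}, all of which are used in \cite{Mak24}. They also avoid the local limit theorems for general graphs of \cite{NP22,K25}. We rely on textbook facts about electric networks and spanning trees, and on the known local limits of $\cU$ and $M$.

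Several ingredients come from earlier work. Playing a lower bound on resistances against the identity $\sum_e\bP(e\in\cT)=n-1$, as in Lemma~\ref{L:edge}, is the starting point of \cite{NP22}. Comparing $\cT$ with $M$ edge by edge is the strategy of \cite{Mak24,K25} at high disorder. M\'esz\'aros and Peled \cite{MP26} derive the local limit of the UST of high degree regular graphs from a Hamming distance bound, which they obtain from tree enumeration and Marton's inequality. Lemma~\ref{L:influence} is a form of the stochastic covering property used by Pemantle and Peres \cite{PP14}, and Lemma~\ref{L:excess} is the excess length inequality used by Aldous, Bordenave and Lelarge \cite{ABL08}. We prove all of these lemmas.

\subsection{Notation}

We assume $n\ge3$ and identify a spanning subgraph of $K_n$ with its edge set. A real function $f$ on the subsets of $E$ is \emph{$K$-Lipschitz} if $|f(S)-f(S')|\le K|S\triangle S'|$ for all $S,S'\subseteq E$. We write $a\ll b$ or $b\gg a$ if $a/b\to0$. The phrase ``$X=(1+o(1))a$ with high probability'' means that $X/a\to1$ in probability. In the proofs we take $\beta>0$, and we set
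\[
 p_e:=\bP(e\in\cT),\qquad \mu=\mu(\beta):=\E w_e=\frac{1-\ee^{-\beta}}{\beta}\ge\frac1{1+\beta}.
\]

\section{Preliminaries}\label{S:prelim}

\subsection{Electric networks and UST}

We view $w$ as conductances and use the standard theory in \cite[Chapters 2 and 4]{LP16}. Let $R_e$ be the effective resistance between the endpoints of $e$. Kirchhoff's formula states that $p_e=w_eR_e$, which is the current through $e$ when a unit current flows from one endpoint to the other. Let $C_e>0$ be the effective conductance between the endpoints of $e$ in $K_n\setminus e$. It does not depend on $\omega_e$, and the parallel law gives
\begin{equation}\label{eq:logistic}
 R_e=\frac1{w_e+C_e},\qquad p_e=\frac{w_e}{w_e+C_e},\qquad
 \frac{\partial p_e}{\partial\omega_e}=-\beta\,p_e(1-p_e).
\end{equation}
Put $\rho_e:=1/(1+C_e)$. Since $w_e\le1$, we have $p_e\ge w_e\rho_e$. The next lemma shows that little is lost in this inequality on average.

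\begin{lemma}\label{L:edge}
For every edge $e$ we have $\E C_e\le(n-2)\mu/2$ and
\[
 \frac2n-\frac{4\beta}{n^2}\le\mu\,\E\rho_e\le\E p_e=\frac2n .
\]
\end{lemma}

\begin{proof}
Let $e=\{u,v\}$. By Dirichlet's principle, $C_e\le\sum_{\{x,y\}\ne e}w_{xy}(g(x)-g(y))^2$ whenever $g(u)=1$ and $g(v)=0$. Take $g=1/2$ at all other vertices. Only the $2(n-2)$ edges adjacent to $e$ contribute, each with mean $\mu/4$, which proves the first claim.

Since $\sum_ep_e=n-1$, symmetry gives $\E p_e=2/n$. By independence, $\mu\E\rho_e=\E[w_e\rho_e]\le\E p_e$. Finally, by Jensen's inequality,
\[
 \mu\,\E\rho_e\ge\frac{\mu}{1+\E C_e}\ge\frac{2}{n-2+2/\mu}\ge\frac2{n+2\beta}\ge\frac2n-\frac{4\beta}{n^2}.\qedhere
\]
\end{proof}

We also use the negative correlation inequality of Feder and Mihail \cite{FM92}, see \cite[Section~4.2]{LP16}. For any positive conductances, if $g$ is an increasing function on the subsets of $E$ that ignores the edge $e$, then
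\begin{equation}\label{eq:FM}
 \bE[g(\cT)\mid e\in\cT]\le\bE[g(\cT)\mid e\notin\cT].
\end{equation}

\begin{lemma}\label{L:influence}
Let $f$ be $1$-Lipschitz. Then $b_e:=\bE[f(\cT)\mid e\in\cT]-\bE[f(\cT)\mid e\notin\cT]$ does not depend on $\omega_e$, and $|b_e|\le2$.
\end{lemma}

\begin{proof}
By \eqref{eq:law}, neither conditional law involves $w_e$. Apply \eqref{eq:FM} to the two increasing functions $g(S)=|S\setminus e|\pm f(S\setminus e)$. The size of $\cT\setminus e$ is $n-2$ if $e\in\cT$ and $n-1$ otherwise, so
\[
 \big|\bE[f(\cT\setminus e)\mid e\in\cT]-\bE[f(\cT)\mid e\notin\cT]\big|\le1 .
\]
Replacing $f(\cT\setminus e)$ by $f(\cT)$ changes the first term by at most $1$.
\end{proof}

\subsection{Minimum spanning tree}

For $t\in[0,1]$ let $G_t=\{e:\omega_e\le t\}$. Let $m_e$ be the least $t$ for which the endpoints of $e$ are connected in $G_t\setminus e$, and note that $m_e$ does not depend on $\omega_e$. The labels are almost surely distinct. By Kruskal's algorithm, $e\notin M$ if and only if $\omega_e>m_e$, and $M\cap G_t$ has the same components as $G_t$.

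\begin{lemma}\label{L:excess}
Every spanning tree $T$ satisfies $\sum_{e\in T}(\omega_e-m_e)_+\le L(T)-L(M)$.
\end{lemma}

\begin{proof}
The edges $e\in T$ with $\min(\omega_e,m_e)\le t$ form a forest, and each of them has both endpoints in one component of $G_t$. Hence there are at most $|M\cap G_t|$ of them. Integrating over $t\in[0,1]$ and using $|T|=|M|$ gives $\sum_{e\in T}\min(\omega_e,m_e)\ge L(M)$, which is the claim.
\end{proof}

\subsection{Local limits}\label{SS:local}

For a graph $S$, a vertex $v$ and $r\ge1$, let $B_S(v,r)$ be the graph, rooted at $v$, formed by the edges of $S$ that have an endpoint at distance less than $r$ from $v$. In a tree this is the usual ball of radius $r$. Random rooted trees $(S_n,v_n)$ \emph{converge locally} to $(S,v)$ if, for every $r$ and every finite rooted tree $H$, the probability that $B_{S_n}(v_n,r)\simeq H$ tends to the probability that $B_S(v,r)\simeq H$. Here $\simeq$ denotes rooted isomorphism.

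We take as known the two extreme cases. The tree $(\cU,1)$ converges locally to $(\mathcal P,o)$ by Grimmett's theorem \cite{Gri80}. The tree $(M,1)$ has a local limit, which is denoted by $(\mathcal M,o)$; see \cite{AS04,Add13} and \cite[Theorem~6.1]{NT24}.

Fix $r$ and a rooted tree $H$ with $k$ vertices, and define for $S\subseteq E$
\[
 N(S):=\big|\{v\in V:B_S(v,r)\simeq H\}\big| .
\]
The law of $\cT$ under $\hP$ is invariant under permutations of $V$, so
\begin{equation}\label{eq:count}
 \hP\big(B_\cT(1,r)\simeq H\big)=\frac1n\,\hE N(\cT),
\end{equation}
and likewise for $\cU$ and $M$.

\begin{lemma}\label{L:lipschitz}
The function $N$ is $2k^r$-Lipschitz.
\end{lemma}

\begin{proof}
Let $S\triangle S'$ be a single edge $\{x,y\}$, and let $v$ be counted by $N(S)$ but not by $N(S')$. Then $x$ or $y$ is at distance less than $r$ from $v$ in $S$, since otherwise the two balls coincide. So $v$ is the end of a path in $S$ of length less than $r$ that starts at $x$ or $y$. All vertices of this path have degree at most $k-1$ in $S$, because $B_S(v,r)\simeq H$. There are at most $2\sum_{j<r}(k-1)^j\le2k^r$ such paths. Thus $N(S)-N(S')\le2k^r$, and the same holds with $S$ and $S'$ exchanged.
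\end{proof}

\section{Low disorder}\label{S:low}

The first two subsections are independent of each other.

\subsection{Overlap}

Let $\Rb:=2/(n\mu)$, which is the value that $R_e$ would take if all conductances were equal to $\mu$. Note that $\Rb\le2(1+\beta)/n\to0$ when $\beta\ll n$. Lemma~\ref{L:edge} gives $\E\rho_e\le\Rb$ and $\E[1/\rho_e]\le1+1/\Rb$, and therefore
\begin{equation}\label{eq:rho}
 \E\,\frac{(\rho_e-\Rb)^2}{\rho_e}=\E\rho_e-2\Rb+\Rb^2\,\E\frac1{\rho_e}\le\Rb^2 .
\end{equation}
As $\rho_e\le1$, it follows that $\E\rho_e^2\le\E(\rho_e-\Rb)^2+\Rb^2\le2\Rb^2$. We have $R_e\le1/C_e=\rho_e/(1-\rho_e)$. Treating $\rho_e\le2/3$ and $\rho_e>2/3$ separately, we find $\min(R_e,2)\le\rho_e+3\rho_e^2$. Hence
\begin{equation}\label{eq:R}
 \E\min(R_e,2)\le\Rb+6\Rb^2 .
\end{equation}

\begin{lemma}\label{L:l2}
If $\Rb\le1/2$, then $\E\sum_{e}(p_e-\Rb w_e)^2\le12\,n\Rb^2$.
\end{lemma}

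\begin{proof}
Fix a vertex $z$. For $x\in V$ let $\theta_x$ be the unit current flow from $x$ to $z$, with $\theta_z=0$. We compare it with
\[
 \varphi_x(u,v):=w_{uv}\big(g_x(u)-g_x(v)\big),\qquad\text{where } g_x:=\tfrac12\Rb\,(1_{\{x\}}-1_{\{z\}}).
\]
The unit current flow from $x$ to $y$ is $\theta_x-\theta_y$, so Kirchhoff's formula gives $p_{xy}=\theta_x(x,y)+\theta_y(y,x)$. Directly from the definition, $\Rb w_{xy}=\varphi_x(x,y)+\varphi_y(y,x)$. Therefore
\[
 \sum_e(p_e-\Rb w_e)^2\le2\sum_{x\ne z}A_x,\qquad\text{where } A_x:=\sum_{y\ne x}\big(\theta_x(x,y)-\varphi_x(x,y)\big)^2 .
\]
It remains to show that $\E A_x\le6\Rb^2$ for $x\ne z$.

The energy $\cE_x:=\sum_e\varphi_x(e)^2/w_e$ has mean $\mu\big(2(n-2)\Rb^2/4+\Rb^2\big)=\Rb$. The energy of $\theta_x$ is $R_{xz}$, and summation by parts gives $\sum_e\theta_x(e)\varphi_x(e)/w_e=g_x(x)-g_x(z)=\Rb$. Since $w_e\le1$,
\[
 A_x\le\sum_e\frac{(\theta_x(e)-\varphi_x(e))^2}{w_e}=R_{xz}-2\Rb+\cE_x .
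\]
On the other hand, the numbers $\theta_x(x,y)$ are nonnegative and sum to $1$, and the $\varphi_x(x,y)$ are nonnegative. So we also have $A_x\le1+\cE_x\le2-2\Rb+\cE_x$. Together, the two bounds read
\[
 A_x\le\min(R_{xz},2)-2\Rb+\cE_x ,
\]
and by \eqref{eq:R} the right-hand side has mean at most $6\Rb^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:overlap}~i)]
Let $W=\sum_ew_e^2$. Then $\E W=|E|\,\mu(2\beta)\ge|E|/(1+2\beta)\gg n$. The variance of $W$ is at most its mean, so $W/\E W\to1$ in probability. By the triangle inequality in $\ell^2(E)$ and Lemma~\ref{L:l2},
\[
 \E\Big[\big(\sqrt{\cO(\beta)}-\Rb\sqrt W\big)^2\Big]\le12\,n\Rb^2=o\big(\Rb^2\,\E W\big).
\]
Thus $\cO(\beta)/(\Rb^2\,\E W)\to1$ in probability, and
\[
 \Rb^2\,\E W=\frac{n-1}{n}\cdot\frac{2\mu(2\beta)}{\mu(\beta)^2}
 =\frac{n-1}{n}\cdot\beta\,\frac{1-\ee^{-2\beta}}{(1-\ee^{-\beta})^2}.\qedhere
\]
\end{proof}

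\subsection{Local limit}

\begin{proposition}\label{P:UST}
If $f$ is $1$-Lipschitz, then $|\hE f(\cT)-\E f(\cU)|\le4\beta$.
\end{proposition}

\begin{proof}
Let $F(\beta)=\hE f(\cT)$, so that $F(0)=\E f(\cU)$. We show that $|F'(\beta)|\le4$ for all $\beta>0$. Differentiating \eqref{eq:law} gives $\partial_\beta\bE f(\cT)=-\Cov(f(\cT),L(\cT))$, where the covariance is taken under $\bP$. This is bounded, so we may differentiate under $\E$. Since $|\cT|$ is constant, we may replace $L(\cT)$ by $L(\cT)-c|\cT|$ for any number $c$. Moreover, $\Cov(f(\cT),1_{\{e\in\cT\}})=b_e\,p_e(1-p_e)$, with $b_e$ as in Lemma~\ref{L:influence}. Hence
\begin{equation}\label{eq:derivative}
 F'(\beta)=\sum_e\E\big[b_e\,(c-\omega_e)\,p_e(1-p_e)\big].
\end{equation}
We choose $c\in[0,1]$ such that $c+(1-c)\ee^{-\beta}=\mu$.

Fix $e$ and all labels other than $\omega_e$. This fixes $b_e$ and $C_e$. Write $p(x)$ for the value of $p_e$ when $\omega_e=x$. By \eqref{eq:logistic} and integration by parts,
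\[
 \int_0^1(c-x)\,p(x)(1-p(x))\dd x=\frac1\beta\int_0^1(x-c)\,p'(x)\dd x=-\frac{J_e}{\beta},
\]
where
\[
 J_e:=\int_0^1p(x)\dd x-c\,p(0)-(1-c)\,p(1).
\]
The key point is that $J_e\ge0$. Indeed, the concave function $w\mapsto w/(w+C_e)$ lies above its chord over $[\ee^{-\beta},1]$. The mean of this chord at the random point $w_e$ is its value at $\mu$, which is $c\,p(0)+(1-c)\,p(1)$.

Next, $p(x)\ge\ee^{-\beta x}\rho_e$ implies $c\,p(0)+(1-c)\,p(1)\ge\mu\rho_e$. So Lemma~\ref{L:edge} yields
\[
 \E|J_e|=\E J_e\le\E p_e-\mu\,\E\rho_e\le\frac{4\beta}{n^2}.
\]
Returning to \eqref{eq:derivative} and using $|b_e|\le2$, we obtain
\[
 |F'(\beta)|=\frac1\beta\Big|\sum_e\E[b_eJ_e]\Big|\le\frac{8|E|}{n^2}\le4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}~i)]
By \eqref{eq:count}, Lemma~\ref{L:lipschitz} and Proposition~\ref{P:UST},
\[
 \big|\hP(B_\cT(1,r)\simeq H)-\P(B_\cU(1,r)\simeq H)\big|\le8k^r\,\frac\beta n\longrightarrow0 .
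\]
Hence $(\cT,1)$ has the same local limit as $(\cU,1)$, namely $(\mathcal P,o)$.
\end{proof}

\subsection{Total length}

\begin{proof}[Proof of Theorem~\ref{T:length}~i)]
Let $a=\E[\omega_ew_e]$ and $\ell=\Rb|E|a=(n-1)a/\mu$. Direct integration gives $a/\mu=\frac1\beta-\frac1{\ee^\beta-1}\ge\frac1{2+\beta}$, so $\ell\gg\log n$. It suffices to show that $\bE[L(\cT)]/\ell\to1$ in $L^1(\P)$. Write
\[
 \bE[L(\cT)]=\Rb\sum_e\omega_ew_e+\sum_e\omega_ew_e(\rho_e-\Rb)+\sum_e\omega_e(p_e-w_e\rho_e).
\]
The sum $\sum_e\omega_ew_e$ has mean $|E|a\ge|E|/(2+\beta)^2\to\infty$ and variance at most its mean. So the first term is $\ell+o(\ell)$ in $L^1$. By \eqref{eq:rho} and Cauchy--Schwarz, $\E|\rho_e-\Rb|\le\Rb^{3/2}$, so the second term has $L^1$ norm at most $\ell\Rb^{1/2}=o(\ell)$.

The third term has nonnegative summands. Put $s=5(\log n)/n$ and $t=s+5(\log n)/\beta$. By Lemma~\ref{L:edge}, the edges with $\omega_e\le t$ contribute at most $2\beta t=O(\log n)$ in mean. If $G_s$ is connected, then bounding $R_e$ by the resistance of a path in $G_s$ gives $R_e\le n\ee^{\beta s}$, so $p_e\le n^{-4}$ whenever $\omega_e>t$. Otherwise we use $\sum_ep_e\le n$. The probability that $G_s$ is disconnected is at most $\sum_{1\le j\le n/2}n^j\ee^{-sjn/2}=O(n^{-3/2})$. Hence the third term has mean $O(\log n)=o(\ell)$.
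\end{proof}

\section{High disorder}\label{S:high}

\subsection{Overlap}

\begin{proof}[Proof of Theorem~\ref{T:overlap}~ii)]
We have $n-1-\cO(\beta)=\sum_ep_e(1-p_e)\ge0$. By \eqref{eq:logistic}, the integral of $p_e(1-p_e)$ over $\omega_e\in[0,1]$ is at most $1/\beta$. So $\E[n-1-\cO(\beta)]\le|E|/\beta=o(n)$, and Markov's inequality applies.
\end{proof}

\subsection{Local limit}

\begin{proposition}\label{P:MST}
For every $\beta>0$,
\[
 \hE\big[L(\cT)-L(M)\big]\le\frac{\pi^2|E|}{3\beta^2}
 \qquad\text{and}\qquad
 \hE\,|\cT\triangle M|\le\frac{5n^2}{\beta}.
\]
\end{proposition}

\begin{proof}
Since $Z\ge\ee^{-\beta L(M)}$, every spanning tree $T$ satisfies $\beta(L(T)-L(M))\le-\log\bP(\cT=T)$. Averaged under $\bP$, the right-hand side becomes the entropy of $\cT$. By subadditivity of entropy,
\[
 \beta\,\bE\big[L(\cT)-L(M)\big]\le\sum_eh(p_e),\qquad h(p):=-p\log p-(1-p)\log(1-p).
\]
Changing variables from $\omega_e$ to $p_e$ by means of \eqref{eq:logistic}, we get
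\[
 \int_0^1h(p_e)\dd\omega_e\le\frac1\beta\int_0^1\frac{h(p)}{p(1-p)}\dd p
 =\frac2\beta\int_0^1\frac{-\log p}{1-p}\dd p=\frac{\pi^2}{3\beta}.
\]
This proves the first inequality.

Every edge of $\cT\setminus M$ has $\omega_e>m_e$. By Lemma~\ref{L:excess}, at most $\beta(L(\cT)-L(M))$ of these edges have $\omega_e>m_e+1/\beta$. Thus
\[
 |\cT\setminus M|\le\beta\big(L(\cT)-L(M)\big)+\big|\{e\in E:m_e<\omega_e\le m_e+1/\beta\}\big| .
\]
The last term has mean at most $|E|/\beta$, because $m_e$ is independent of $\omega_e$. Therefore
\[
 \hE\,|\cT\triangle M|=2\,\hE\,|\cT\setminus M|\le2\Big(\frac{\pi^2}3+1\Big)\frac{|E|}\beta\le\frac{5n^2}\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:local}~ii)]
By \eqref{eq:count}, Lemma~\ref{L:lipschitz} and Proposition~\ref{P:MST},
\[
 \big|\hP(B_\cT(1,r)\simeq H)-\P(B_M(1,r)\simeq H)\big|\le10k^r\,\frac n\beta\longrightarrow0 .
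\]
Hence $(\cT,1)$ has the same local limit as $(M,1)$, namely $(\mathcal M,o)$.
\end{proof}

\subsection{Total length}

\begin{proof}[Proof of Theorem~\ref{T:length}~ii)]
By Proposition~\ref{P:MST}, the nonnegative variable $\bE[L(\cT)]-L(M)$ has mean $O(n^2/\beta^2)=o(1)$. By Frieze's theorem \cite{Fri85}, $L(M)\to\zeta(3)$ in probability and in expectation.
\end{proof}

\end{document}
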